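\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\newcommand{\PL}{\mathbb{P}_{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vin}{v^{\mathrm{in}}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\wick}{{:}q(X,X){:}}
\allowdisplaybreaks

\begin{document}
\title[A short proof for the 2D MHD system with white noise]{A short proof of global well-posedness for the two-dimensional magnetohydrodynamics system forced by space-time white noise}
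\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamazaki (2023, arXiv:2308.09692) showed that the two-dimensional magnetohydrodynamics system forced by space-time white noise has a unique global solution, by adapting the paracontrolled method of Hairer and Rosati. We derive his theorem from a single $L^{2}$ estimate with a fixed frequency cutoff. The only stochastic objects involved are the linear solution and its Wick square. Global existence needs no paracontrolled ansatz, Anderson Hamiltonian or It\^o formula, and it holds also when the viscous and magnetic diffusivities differ. The same estimate gives his result for $L^{2}$ initial data.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation from physics and mathematics}
The magnetohydrodynamics (MHD) system describes a conducting fluid together with the magnetic field that it carries. White noise has served as a model of fluctuations in fluids since Landau and Lifshitz \cite{LL57}, and randomly forced MHD equations appear in studies of turbulence such as \cite{CT92, FSP82}. In two dimensions (2D), the energy identity makes the deterministic system globally well-posed \cite{ST83}. Under space-time white noise (STWN) the energy is infinite, although the part below frequency $\lambda$ grows only like $\ln\lambda$. Our purpose is to show that a small modification of the classical energy method copes with this divergence.

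\subsection{Main equations}
Let $\mathbb{T}^{2}=(\mathbb{R}/\mathbb{Z})^{2}$ and let $\PL$ be the orthogonal projection onto divergence-free, mean-zero vector fields. Our conventions are $(f\otimes g)_{ij}=f_{i}g_{j}$, $(\nabla f)_{ij}=\partial_{j}f_{i}$ and $(\dv F)_{i}=\sum_{j}\partial_{j}F_{ij}$. Given $\nu_{u},\nu_{b}>0$, the velocity $u$ and the magnetic field $b$ solve
\begin{subequations}\label{MHD}
\begin{align}
\partial_{t}u+\PL\dv(u\otimes u-b\otimes b)&=\nu_{u}\Delta u+\PL(\xi_{u}+\zeta_{u}),\\
\partial_{t}b+\PL\dv(b\otimes u-u\otimes b)&=\nu_{b}\Delta b+\PL(\xi_{b}+\zeta_{b}).
\end{align}
\end{subequations}
The four components of $\xi=(\xi_{u},\xi_{b})$ are independent STWNs on a probability space $(\Omega,\mathcal{F},\mathbb{P})$, and $\zeta=(\zeta_{u},\zeta_{b})$ is a more regular perturbation.

We treat a pair $f=(f_{u},f_{b})$ as one $\mathbb{R}^{4}$-valued field, with $\PL$, $\nabla$ and $\dv$ acting on each member. We set
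\[
P_{t}f\triangleq(e^{\nu_{u}t\Delta}f_{u},e^{\nu_{b}t\Delta}f_{b}),\qquad \nu\triangleq\min\{\nu_{u},\nu_{b}\},\qquad \cC^{\alpha}\triangleq B^{\alpha}_{\infty,\infty}(\mathbb{T}^{2}).
\]
For $y,z\in\mathbb{R}^{2}$ let $y\otimes_{s}z$ and $y\otimes_{a}z$ be the symmetric and anti-symmetric parts of $y\otimes z$. Then
\[
q(f,g)\triangleq\bigl(f_{u}\otimes_{s}g_{u}-f_{b}\otimes_{s}g_{b},\ f_{b}\otimes_{a}g_{u}-f_{u}\otimes_{a}g_{b}\bigr)
\]
is bilinear, $q(f,g)=q(g,f)$, and the nonlinearity of \eqref{MHD} is $\PL\dv q(f,f)$ with $f=(u,b)$. If $f$ is smooth and divergence-free, then
\begin{equation}\label{cancel}
\langle q(f,f),\nabla f\rangle=-\int_{\mathbb{T}^{2}}\Bigl[\tfrac12 f_{u}\cdot\nabla\lvert f\rvert^{2}-f_{b}\cdot\nabla(f_{u}\cdot f_{b})\Bigr]dx=0 .
\end{equation}
By density, $\langle q(f,f),\nabla f\rangle=0$ for all divergence-free $f\in H^{1}$.

Our only assumption on the perturbation, which may depend on $\omega\in\Omega$ in any way, is
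\begin{equation}\label{Z}
Z(t)\triangleq\int_{0}^{t}P_{t-r}\PL\zeta(r)\,dr\quad\text{belongs to } C([0,\infty);\cC^{\delta})\text{ for some }\delta>0 .
\end{equation}
In \cite{HR24, Y23}, $\zeta$ has parabolic H\"older regularity $-2+3\kappa$ for a small $\kappa>0$. Schauder's estimate then gives \eqref{Z} with $\delta=2\kappa$; see \cite[Section 2]{HR24}.

\subsection{Previous works}
Da Prato and Debussche \cite{DD02} solved the 2D Navier-Stokes equations with STWN locally in time by subtracting the linear solution and using its Wick square. They obtained global solutions from an explicit Gaussian invariant measure. No such measure is known for \eqref{MHD}.

Hairer and Rosati \cite{HR24} found a pathwise proof for the Navier-Stokes equations. They use a paracontrolled ansatz above a frequency that is updated along a sequence of stopping times. The frequencies below it are controlled by the spectral bound for a renormalized Anderson Hamiltonian, which rests on \cite{AC15}. Yamazaki \cite{Y23} extended this argument to \eqref{MHD} with $\nu_{u}=\nu_{b}$, using a coupled ansatz and a $4\times4$ matrix-valued Hamiltonian. He later applied the method to other equations \cite{Y25a, Y25b}; a recent review is in \cite[Section 1]{Y26}.

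Hairer and Zhao \cite{HZ24} developed a second approach for the Navier-Stokes equations, based on It\^o's formula and an ansatz with two frequency scales. When the noise is weak at high frequencies it gives bounds that are uniform in time, which we do not attempt here.

\section{Statement of main results and new ideas}\label{Section 2}
For an initial time $t_{0}$, equal to $0$ unless stated otherwise, we write
\[
\cD F(t)\triangleq-\int_{t_{0}}^{t}P_{t-r}\PL\dv F(r)\,dr .
\]
As in \cite{DD02}, let $X(t)\triangleq\int_{0}^{t}P_{t-r}\PL\xi(r)\,dr$ and $(u,b)=X+v$. The system \eqref{MHD} with initial data $\vin=(u^{\mathrm{in}},b^{\mathrm{in}})$ is understood as
\begin{equation}\label{v}
v(t)=P_{t}\vin+Z(t)+\cD\bigl[q(v,v)+2q(X,v)+\wick\bigr](t),
\end{equation}
where the Wick product $\wick$ is recalled in Section \ref{Subsection 3.1}.

\begin{define}\label{mild}
A solution $v$ of \eqref{v} on $[0,T)$ is \emph{mild} if there exist $\beta>0$ and $\gamma<\frac12$ such that $v\in C((0,T);\cC^{\beta})$ and $t^{\gamma}\nm{v(t)}_{\cC^{\beta}}$ stays bounded as $t\searrow0$.
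\end{define}

This is the notion of \cite[Definition 4.1 and Proposition 4.1]{Y23}, except that we leave $\beta$ and $\gamma$ free, which enlarges the uniqueness class. When $\nu_{u}=\nu_{b}$, the next two results are \cite[Theorems 2.2 and 2.3]{Y23}.

\begin{theorem}\label{Theorem A}
Let $\nu_{u},\nu_{b}>0$. Outside a null set $\mathcal{N}\subset\Omega$, the following is true simultaneously for all $\zeta$ satisfying \eqref{Z}, all $\kappa>0$, and all divergence-free, mean-zero $\vin\in\cC^{-1+\kappa}$. Equation \eqref{v} has a mild solution on $[0,\infty)$, and every mild solution on an interval $[0,T)$ is a restriction of it.
\end{theorem}

Let $L^{2}_{\sigma}$ be the space of divergence-free, mean-zero pairs in $L^{2}$. High-low (HL) weak solutions are recalled in Definition \ref{HL}.

\begin{theorem}\label{Theorem B}
Let $\nu_{u}=\nu_{b}$, let $\omega\notin\mathcal{N}$, and let $\zeta$ satisfy \eqref{Z}. Each $\vin\in L^{2}_{\sigma}$ is the initial value of exactly one HL weak solution on $[0,\infty)$.
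\end{theorem}

The condition $\nu_{u}=\nu_{b}$ is part of the definition of HL weak solutions (cf. \cite[Remark 4.2]{Y23}). Proposition \ref{L2} gives global well-posedness in $L^{2}_{\sigma}$ without it.

\begin{remark}
The proof has three ingredients. Below, $X_{\lambda}$ is the part of $X$ with frequencies less than $\lambda$, and $w$ is $v$ minus a bounded field $Y$.
\begin{enumerate}
\item \emph{The Wick square replaces the Anderson Hamiltonian.} In an energy estimate for a field $a$, the dangerous term is at most $C\nm{\nabla a}_{L^{2}}\nm{\,\lvert X_{\lambda}\rvert a}_{L^{2}}$. H\"older's inequality would produce a growth rate $(\ln\lambda)^{1+}$, which is too large; see \cite[Section 2.2]{HZ24}. However, $\lvert X_{\lambda}\rvert^{2}$ is a constant of size $\ln\lambda$ plus a Wick square, and the latter is bounded in $\cC^{-1/8}$ uniformly in $\lambda$. This gives the rate $\ln\lambda$ in one line, \eqref{key}.

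\item \emph{A fixed cutoff replaces the paracontrolled ansatz.} We subtract from $w$ the whole Duhamel integral of $2q(X-X_{\lambda},w)$, so no commutator arises. This integral gains a fixed negative power of $\lambda$, while Gronwall's inequality over a time $\tau$ loses $\lambda^{C_{0}\tau}$. For a small deterministic $\tau$ the gain wins, however large the data.

\item \emph{A lower bound on the blow-up rate replaces the higher-order energy estimate.} We control $w$ in $L^{4}_{t}H^{1/2}_{x}$, and the local theory shows that this norm diverges at a blow-up time. The same space gives existence and uniqueness for $L^{2}$ data by contraction.
\end{enumerate}
The only cancellation that we use is \eqref{cancel}.
\end{remark}

\begin{remark}
Several ideas are borrowed. The field $Y$, the choice of $\lambda$ as a power of the $L^{2}$ norm, and the insight that a logarithmic loss is affordable are due to Hairer and Rosati \cite{HR24}. Splitting a solution into a small rough part and a part of finite energy goes back to \cite{C90, GP02}. Hairer and Zhao \cite[Section 2.2]{HZ24} define a rough part as the Duhamel integral of a paraproduct. Time steps of fixed length, with a new cutoff on each, were used for stochastic wave equations by Gubinelli, Koch, Oh, and Tolomeo \cite{GKOT22}. Controlling a potential of divergence form through the square of its primitive is classical (see \cite{MV02}), and Hairer and Labb\'e \cite{HL15} used such a renormalized square for the parabolic Anderson model. The blow-up rate argument is Leray's \cite{L34}, and the contraction in a critical space follows Fujita and Kato \cite{FK64}.
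\end{remark}

Section \ref{Section 3} collects standard estimates. Theorems \ref{Theorem A} and \ref{Theorem B} are proved in Sections \ref{Section 4} and \ref{Section 5}, the main step being Proposition \ref{apriori}. The Appendix recalls the construction of the Wick square.

\section{Preliminaries}\label{Section 3}

\subsection{Notations and assumptions}\label{Subsection 3.1}
Fix a smooth function $\mathfrak{l}$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $\lambda\geq1$, let $\cL_{\lambda}$ be the Fourier multiplier with symbol $\mathfrak{l}(\lvert k\rvert/\lambda)$, and put
\[
\cH_{\lambda}\triangleq1-\cL_{\lambda},\qquad X_{\lambda}\triangleq\cL_{\lambda}X,\qquad W_{\lambda}\triangleq X_{\lambda}\otimes X_{\lambda}-\mathbb{E}[X_{\lambda}\otimes X_{\lambda}].
\]
The law of $X$ is invariant under spatial translations, so this expectation does not depend on $x$. The trace of the $4\times4$ matrix $W_{\lambda}$ is $\lvert X_{\lambda}\rvert^{2}-\sigma_{\lambda}$, where $\sigma_{\lambda}(t)\triangleq\mathbb{E}\lvert X_{\lambda}(t,x)\rvert^{2}$. The next lemma is classical (cf. \cite{DD02}) and is all the probability that we need.

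\begin{lemma}\label{noise}
There is a constant $C=C(\nu_{u},\nu_{b})$ such that $\sigma_{\lambda}(t)\leq C\ln\lambda$ for all $t\geq0$ and $\lambda\geq2$. Outside a null set $\mathcal{N}$, the sequences $X_{2^{n}}$ and $W_{2^{n}}$ converge in $C([0,T];\cC^{-\eta})$ for all $T,\eta>0$.
\end{lemma}

In particular, $q(X_{\lambda},X_{\lambda})-\mathbb{E}q(X_{\lambda},X_{\lambda})$ converges in these spaces along $\lambda=2^{n}$, and its limit is $\wick$. The subtracted constant disappears under $\dv$.

From now on we fix $\omega\notin\mathcal{N}$ and $\zeta$ satisfying \eqref{Z}. Constants denoted by $C$, or implicit in $\lesssim$, are deterministic and depend only on $\nu_{u},\nu_{b}$ and the exponents involved. Constants denoted by $K$ may also depend on $\omega$, $\zeta$ and a time horizon $T$. \emph{Neither kind depends on $\lambda$, on the initial data, or on the initial time $t_{0}\in[0,T]$.}

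\subsection{Besov spaces and Bony's paraproducts}
We refer to \cite[Chapter 2]{BCD11} for the following facts. We have the embeddings $\cC^{3/4}\subset H^{1/2}\subset L^{4}\subset\cC^{-1/2}$ and $L^{\infty}\subset\cC^{0}$. The operator $\PL\dv$ maps $B^{\alpha}_{p,r}$ boundedly to $B^{\alpha-1}_{p,r}$. For mean-zero $f$,
\begin{equation}\label{interp}
\nm{f}_{L^{4}}^{2}\lesssim\nm{f}_{H^{1/2}}^{2}\lesssim\nm{f}_{L^{2}}\nm{\nabla f}_{L^{2}}.
\end{equation}
For $\alpha\in\mathbb{R}$, $\theta>0$, $0<t\leq1$ and $\lambda\geq1$,
\begin{gather}
\begin{gathered}
\nm{P_{t}f}_{H^{\alpha+\theta}}\lesssim t^{-\frac\theta2}\nm{f}_{H^{\alpha}},\qquad
\nm{P_{t}f}_{\cC^{\alpha+\theta}}\lesssim t^{-\frac\theta2}\nm{f}_{\cC^{\alpha}},\\
\nm{P_{t}f}_{L^{\infty}}\lesssim t^{-\frac\theta2}\nm{f}_{\cC^{-\theta}},
\end{gathered}\label{heat}\\
\nm{\cL_{\lambda}f}_{L^{\infty}}\lesssim\lambda^{\theta}\nm{f}_{\cC^{-\theta}},\qquad
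\nm{\cH_{\lambda}f}_{\cC^{\alpha-\theta}}\lesssim\lambda^{-\theta}\nm{f}_{\cC^{\alpha}}.\label{cut}
\end{gather}
Products obey
\begin{equation}\label{prod}
\nm{fg}_{\cC^{-\eta}}\lesssim\nm{f}_{\cC^{\beta}}\nm{g}_{\cC^{-\eta}}\quad(0<\eta<\beta),\qquad
\nm{fg}_{H^{-1/4}}\lesssim\nm{f}_{H^{1/2}}\nm{g}_{\cC^{-1/8}}.
\end{equation}

Paraproducts appear explicitly only because HL weak solutions are defined through them. With $\Delta_{j}$ the Littlewood-Paley blocks, let $f\prec g\triangleq\sum_{i\leq j-2}\Delta_{i}f\,\Delta_{j}g$. Bony's estimates (\cite[Theorems 2.82 and 2.85]{BCD11}; for these exponents see \cite[Proposition 3.1]{AC15} and \cite[Appendix A]{HR24}) give
\begin{subequations}
\begin{align}
\nm{f\prec g}_{B^{\alpha}_{p,2}}&\lesssim\nm{f}_{L^{p}}\nm{g}_{\cC^{\beta}}&&\text{if }\alpha<\beta,\ 1\leq p\leq\infty,\label{P1}\\
\nm{f\prec g}_{H^{\alpha+\beta}}&\lesssim\nm{f}_{H^{\alpha}}\nm{g}_{\cC^{\beta}}&&\text{if }\alpha<0,\label{P2}\\
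\nm{fg-f\prec g}_{H^{\alpha+\beta}}&\lesssim\nm{f}_{H^{\alpha}}\nm{g}_{\cC^{\beta}}&&\text{if }\beta<0<\alpha+\beta.\label{P3}
\end{align}
\end{subequations}

\subsection{Two linear estimates}
For a time interval $I$ we define
\[
\cE(I)\triangleq L^{\infty}(I;L^{2}_{\sigma})\cap L^{2}(I;H^{1}),\qquad\cV(I)\triangleq L^{4}(I;H^{1/2}).
\]
By \eqref{interp}, $\cE(I)\subset\cV(I)\subset L^{4}(I;L^{4})$, with constants independent of $I$.

\begin{lemma}\label{linear}
Let $I=[t_{0},t_{1}]$ have length $\lvert I\rvert\leq1$.
\begin{enumerate}
\item Let $a_{0}\in L^{2}_{\sigma}$, $F\in L^{2}(I;L^{2})$ and $a(t)=P_{t-t_{0}}a_{0}+\cD F(t)$. Then $a\in C(I;L^{2}_{\sigma})$ and $\nm{a}_{\cE(I)}\lesssim\nm{a_{0}}_{L^{2}}+\nm{F}_{L^{2}(I;L^{2})}$. Moreover, $\nm{a}_{L^{2}}^{2}$ is absolutely continuous and
\begin{equation}\label{energy}
\tfrac12\partial_{t}\nm{a}_{L^{2}}^{2}+\nu\nm{\nabla a}_{L^{2}}^{2}\leq\langle F,\nabla a\rangle\quad\text{a.e. in }I.
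\end{equation}
\item Let $G\in C(I;\cC^{-1/8})$, $f\in\cV(I)$ and $h=\cD q(G,f)$. Then $h\in C(I;L^{2}_{\sigma})$ and
\begin{equation}\label{rough}
\nm{h}_{\cV(I)}+\nm{h}_{C(I;L^{2})}\lesssim\lvert I\rvert^{\frac18}\nm{G}_{C(I;\cC^{-1/8})}\nm{f}_{\cV(I)}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the energy estimate for the linear Stokes system \cite[Chapter III, \S1]{T77}. For (2), the product estimate \eqref{prod} bounds $F=q(G,f)$ in $L^{4}(I;H^{-1/4})$, and \eqref{heat} gives
\[
\nm{P_{t}\PL\dv F(r)}_{H^{1/2}}\lesssim t^{-\frac78}\nm{F(r)}_{H^{-1/4}},\qquad
\nm{P_{t}\PL\dv F(r)}_{L^{2}}\lesssim t^{-\frac58}\nm{F(r)}_{H^{-1/4}}.
\]
On $(0,\lvert I\rvert)$, the $L^{1}$ norm of $t^{-7/8}$ and the $L^{4/3}$ norm of $t^{-5/8}$ are both constant multiples of $\lvert I\rvert^{1/8}$. Young's convolution inequality proves \eqref{rough}. Continuity in $L^{2}$ follows by approximating $F$ with smooth functions.
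\end{proof}

\section{Proof of Theorem \ref{Theorem A}}\label{Section 4}
As in \cite{HR24, Y23}, we absorb the forcing into the solution of the linear equation
\begin{equation}\label{Y}
Y=Z+\cD\bigl[2q(X,Y)+\wick\bigr].
\end{equation}
We may assume $\delta\leq\frac12$ in \eqref{Z}. By \eqref{heat}, $Z+\cD[\wick]\in C([0,T];\cC^{\delta})$. By \eqref{heat} and \eqref{prod} with $\eta=\delta/2$,
\[
\nm{\cD q(X,f)(t)}_{\cC^{\delta}}\leq K\int_{0}^{t}(t-r)^{-\frac78}\nm{f(r)}_{\cC^{\delta}}\,dr,\qquad t\leq T.
\]
So the right side of \eqref{Y} is a contraction for the norm $\sup_{t\leq T}e^{-\mu t}\nm{f(t)}_{\cC^{\delta}}$ when $\mu$ is large, and \eqref{Y} has a unique solution $Y\in C([0,\infty);\cC^{\delta})$.

Now $v$ solves \eqref{v} if and only if $w\triangleq v-Y$ solves
\begin{equation}\label{w}
w=\Phi(w),\qquad\Phi(w)(t)\triangleq P_{t-t_{0}}w_{0}+\cD\bigl[q(w+Y,w+Y)+2q(X,w)\bigr](t),
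\end{equation}
with $t_{0}=0$ and $w_{0}=\vin$. We define mild solutions of \eqref{w} as in Definition \ref{mild}, with $t-t_{0}$ in place of $t$. Then $w$ is mild exactly when $v$ is. By the semigroup property, solutions of \eqref{w} can be restarted at later times and concatenated. We shall also use the identity
\begin{equation}\label{diff}
\Phi(f)-\Phi(g)=\cD\bigl[q(f+g+2Y,f-g)+2q(X,f-g)\bigr].
\end{equation}

The local theory is that of \cite{DD02}. We give the proof because we need the exact power in the existence time.

\begin{proposition}\label{local}
Two mild solutions of \eqref{w} with the same data agree wherever both are defined. Given $s\in(0,1)$ and $T>0$, there is $c=c(\omega,\zeta,s,T)\in(0,1]$ such that, for all $t_{0}\in[0,T]$ and all divergence-free, mean-zero $w_{0}\in\cC^{-s}$, \eqref{w} has a mild solution
\begin{equation}\label{time}
w\in C((t_{0},t_{0}+\ell];\cC^{3/4}),\qquad\ell=c\,(1+\nm{w_{0}}_{\cC^{-s}})^{-\frac{2}{1-s}}.
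\end{equation}
\end{proposition}

\begin{proof}
Shift time so that $t_{0}=0$. For $\beta\in(0,\frac34]$ and $\ell\leq1$, consider the Banach space of those $f\in C((0,\ell];\cC^{\beta})$ for which
\[
\nm{f}_{*}\triangleq\sup_{0<t\leq\ell}t^{\frac s2}\bigl(\nm{f(t)}_{L^{\infty}}+t^{\frac\beta2}\nm{f(t)}_{\cC^{\beta}}\bigr)<\infty .
\]
Let $\eta\in[0,\frac18]$ and $\theta\in[0,1)$. Since $\frac{1+\eta+\beta}{2}<1$, integration of \eqref{heat} in time gives
\[
\nm{\cD F(t)}_{L^{\infty}}+t^{\frac\beta2}\nm{\cD F(t)}_{\cC^{\beta}}\lesssim t^{\frac{1-\eta}{2}-\theta}\sup_{0<r\leq\ell}r^{\theta}\nm{F(r)}_{\cC^{-\eta}}.
\]
This also holds for slightly larger $\beta$, so by interpolation $\cD F$ is continuous in $\cC^{\beta}$ for $t>0$. We apply the bound to the first term of \eqref{diff} with $(\eta,\theta)=(0,s)$. We apply it to the second with $(\eta,\theta)=(\frac\beta6,\frac{s+\beta}{2})$, using \eqref{prod} and $\frac{1-\eta-\beta}{2}\geq\frac1{16}$. The result is
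\begin{equation}\label{contract}
\nm{\Phi(f)-\Phi(g)}_{*}\leq K\Bigl[\ell^{\frac{1-s}{2}}\bigl(1+\nm{f}_{*}+\nm{g}_{*}\bigr)+\ell^{\frac1{16}}\Bigr]\nm{f-g}_{*}.
\end{equation}
Likewise $\nm{\Phi(0)}_{*}\leq\rho\triangleq K(1+\nm{w_{0}}_{\cC^{-s}})$.

Take $\beta=\frac34$, and $\ell$ as in \eqref{time} with $c$ small. Then $\Phi$ has Lipschitz constant at most $\frac12$ on the ball of radius $2\rho$, so it maps this ball to itself and has a fixed point $w$. By interpolation,
\begin{equation}\label{weights}
\sup_{0<t\leq\ell}t^{\frac{s+\beta}{2}}\nm{w(t)}_{\cC^{\beta}}<\infty\qquad\text{for all }\beta\in(0,\tfrac34].
\end{equation}
Choosing $\beta<1-s$ shows that $w$ is mild.

Any two mild solutions have finite norm $\nm{\cdot}_{*}$ for a common pair $(s,\beta)$, with $s$ close to $1$ and $\beta$ close to $0$. By \eqref{contract} they agree for a short time. Restarting at the last time up to which they agree proves uniqueness.
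\end{proof}

The following bound is the heart of the paper.

\begin{proposition}\label{apriori}
There exists $\tau\in(0,1]$, depending only on $\nu_{u}$ and $\nu_{b}$, with the following property. Let $I=[t_{0},t_{1}]\subset[0,T]$ with $\lvert I\rvert\leq\tau$, and let $w\in\cV(I)$ solve \eqref{w} with $w_{0}\in L^{2}_{\sigma}$. Then
\begin{equation}\label{bound}
\nm{w}_{\cV(I)}\leq K(1+\nm{w_{0}}_{L^{2}})^{4}.
\end{equation}
\end{proposition}

\begin{proof}
Set $\epsilon\triangleq\frac1{40}$, so that $\frac18=5\epsilon$, and write $\cV_{t}\triangleq\cV([t_{0},t])$. Let $\lambda\in\{2,4,8,\dots\}$ be a constant, to be chosen at the end. Since $X\in C([0,T];\cC^{-\epsilon})$, \eqref{cut} gives
\begin{equation}\label{Xbounds}
\nm{X_{\lambda}}_{L^{\infty}}\leq K\lambda^{\epsilon},\qquad\nm{\cH_{\lambda}X}_{\cC^{-1/8}}\leq K\lambda^{-4\epsilon}\qquad\text{on }[0,T].
\end{equation}

\emph{Step 1: the splitting.} Define
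\[
h\triangleq2\cD q(\cH_{\lambda}X,w),\qquad a\triangleq w-h,\qquad g\triangleq h+Y.
\]
By \eqref{rough} and \eqref{Xbounds},
\begin{equation}\label{gain}
\nm{h}_{\cV_{t}}\leq K\lambda^{-4\epsilon}\nm{w}_{\cV_{t}},\qquad t\in I.
\end{equation}
Because $w+Y=a+g$, equation \eqref{w} becomes
\[
a=P_{t-t_{0}}w_{0}+\cD[q(a,a)+R],\qquad R\triangleq2q(X_{\lambda}+g,a)+q(g,g)+2q(X_{\lambda},h).
\]
All of $a,g,h,X_{\lambda}$ lie in $L^{4}(I;L^{4})$, so Lemma \ref{linear} (1) applies and $a\in\cE(I)$. The term $q(a,a)$ drops out of \eqref{energy} by \eqref{cancel}. Young's inequality leaves
\begin{equation}\label{e1}
\begin{aligned}
\partial_{t}\nm{a}_{L^{2}}^{2}+\nu\nm{\nabla a}_{L^{2}}^{2}&\leq\nu^{-1}\nm{R}_{L^{2}}^{2}\\
&\leq C\int_{\mathbb{T}^{2}}\bigl(\lvert X_{\lambda}\rvert^{2}+\lvert g\rvert^{2}\bigr)\lvert a\rvert^{2}dx+K\lambda^{4\epsilon}m,
\end{aligned}
\end{equation}
where $m(t)\triangleq1+\nm{h(t)}_{H^{1/2}}^{4}$. Here we used \eqref{Xbounds} and $\nm{g}_{L^{4}}^{4}+\nm{h}_{L^{4}}^{4}\leq Km$, which holds because $Y$ is bounded.

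\emph{Step 2: the logarithm.} By Lemma \ref{noise}, $\lvert X_{\lambda}\rvert^{2}-\sigma_{\lambda}$ is bounded in $C([0,T];\cC^{-1/8})$ uniformly over dyadic $\lambda$. Hence \eqref{prod} and \eqref{interp} give
\begin{equation}\label{key}
\begin{aligned}
\int_{\mathbb{T}^{2}}\lvert X_{\lambda}\rvert^{2}\lvert a\rvert^{2}dx
&\leq\sigma_{\lambda}\nm{a}_{L^{2}}^{2}+\nm{(\lvert X_{\lambda}\rvert^{2}-\sigma_{\lambda})a}_{H^{-1/4}}\nm{a}_{H^{1/4}}\\
&\leq C\ln\lambda\,\nm{a}_{L^{2}}^{2}+K\nm{a}_{L^{2}}\nm{\nabla a}_{L^{2}}.
\end{aligned}
\end{equation}
Also, by H\"older's inequality and \eqref{interp},
\[
\int_{\mathbb{T}^{2}}\lvert g\rvert^{2}\lvert a\rvert^{2}dx\leq Km^{\frac12}\nm{a}_{L^{2}}\nm{\nabla a}_{L^{2}}.
\]
We insert both bounds in \eqref{e1} and apply Young's inequality again to get
\begin{equation}\label{e2}
\partial_{t}\nm{a}_{L^{2}}^{2}+\frac\nu2\nm{\nabla a}_{L^{2}}^{2}\leq(C_{0}\ln\lambda+Km)\nm{a}_{L^{2}}^{2}+K\lambda^{4\epsilon}m,
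\end{equation}
where $C_{0}>0$ depends only on $\nu_{u}$ and $\nu_{b}$. We define $\tau\triangleq\min\{1,2\epsilon/C_{0}\}$.

\emph{Step 3: the choice of $\lambda$.} Suppose that $t\in I$ satisfies $\nm{h}_{\cV_{t}}\leq1$. Then $\int_{t_{0}}^{t}m\,dr\leq2$. Since $\lambda^{C_{0}\tau}\leq\lambda^{2\epsilon}$, Gronwall's inequality applied to \eqref{e2} gives
\[
\nm{a}_{\cE([t_{0},t])}^{2}\leq K\lambda^{2\epsilon}\bigl(\nm{w_{0}}_{L^{2}}^{2}+\lambda^{4\epsilon}\bigr).
\]
It follows, using \eqref{gain} for the second inequality, that
\begin{equation}\label{close}
\nm{w}_{\cV_{t}}\leq K\lambda^{3\epsilon}(1+\nm{w_{0}}_{L^{2}}),\qquad
\nm{h}_{\cV_{t}}\leq K_{1}\lambda^{-\epsilon}(1+\nm{w_{0}}_{L^{2}}),
\end{equation}
where $K_{1}\geq1$ is independent of $\lambda$, $t$ and $w_{0}$. Let $\lambda$ be the smallest power of two with
\[
\lambda^{\epsilon}\geq2K_{1}(1+\nm{w_{0}}_{L^{2}}).
\]
For this $\lambda$, the bound $\nm{h}_{\cV_{t}}\leq1$ implies $\nm{h}_{\cV_{t}}\leq\frac12$. The function $t\mapsto\nm{h}_{\cV_{t}}$ is continuous and vanishes at $t_{0}$, so it never exceeds $\frac12$ on $I$. Thus \eqref{close} holds at $t=t_{1}$, and \eqref{bound} follows from $\lambda^{3\epsilon}\leq K(1+\nm{w_{0}}_{L^{2}})^{3}$.
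\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem A}]
We may assume $\kappa<1$. Proposition \ref{local} gives uniqueness and, with $s=1-\kappa$, a local solution. Let $T^{\max}$ be the supremum of those $T$ for which \eqref{w}, started from $\vin$ at time $0$, has a mild solution $w\in C((0,T);\cC^{3/4})$. Suppose that $T^{\max}<\infty$.

Restart at any $t\in(0,T^{\max})$ and apply Proposition \ref{local} with $s=\frac12$ and $T=T^{\max}$. By maximality, $T^{\max}-t\geq c(1+\nm{w(t)}_{\cC^{-1/2}})^{-4}$. As $H^{1/2}\subset\cC^{-1/2}$, this yields
\begin{equation}\label{Leray}
1+\nm{w(t)}_{H^{1/2}}^{4}\gtrsim\frac{c}{T^{\max}-t}.
\end{equation}
Now fix $t_{0}\in(0,T^{\max})$ with $T^{\max}-t_{0}\leq\tau$. Because $\cC^{3/4}\subset H^{1/2}$, Proposition \ref{apriori} applies on $[t_{0},t_{1}]$ for every $t_{1}\in(t_{0},T^{\max})$. Letting $t_{1}\nearrow T^{\max}$, we find
\[
\int_{t_{0}}^{T^{\max}}\nm{w(t)}_{H^{1/2}}^{4}\,dt<\infty,
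\]
which contradicts \eqref{Leray}. Hence $T^{\max}=\infty$, and $v=Y+w$ is the required solution.
\end{proof}

\begin{remark}
For data in $\cC^{-1+2\kappa}$ with $\kappa\in(0,\frac12)$, the weighted norm in \cite[Proposition 4.1]{Y23} is the one in \eqref{weights} with $s=1-2\kappa$ and $\beta=\frac{3\kappa}{2}$. For our solution it is therefore finite on every bounded time interval.
\end{remark}

\section{Proof of Theorem \ref{Theorem B}}\label{Section 5}
We first solve \eqref{w} for $L^{2}$ data in a class that involves no frequency decomposition.

\begin{proposition}\label{L2}
Let $\nu_{u},\nu_{b}>0$, $t_{0}=0$ and $w_{0}\in L^{2}_{\sigma}$. Then \eqref{w} has exactly one solution in $L^{4}_{\mathrm{loc}}([0,\infty);H^{1/2})$, and this solution belongs to $C([0,\infty);L^{2}_{\sigma})$.
\end{proposition}

\begin{proof}
Consider \eqref{w} with data in $L^{2}_{\sigma}$ at an arbitrary time $t_{0}$, and let $I=[t_{0},t_{0}+\ell]$ with $\ell\leq1$. By Lemma \ref{linear}, $\Phi$ maps $\cV(I)$ into $\cV(I)\cap C(I;L^{2}_{\sigma})$. In particular, every solution in $\cV(I)$ is continuous in $L^{2}_{\sigma}$. The same lemma, \eqref{diff}, and $\nm{Y}_{L^{4}(I;L^{4})}\leq K\ell^{1/4}$ give
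\[
\nm{\Phi(f)-\Phi(g)}_{\cV(I)}\leq K\bigl(\nm{f}_{\cV(I)}+\nm{g}_{\cV(I)}+\ell^{\frac18}\bigr)\nm{f-g}_{\cV(I)}.
\]
The $\cV(I)$ norm of a fixed function tends to zero with $\ell$. Applied to $\Phi(0)$, this shows that $\Phi$ is a contraction of a small ball when $\ell$ is small, so a local solution exists. Applied to two solutions, restarted at the last time up to which they agree, it proves uniqueness.

Suppose that the maximal solution lives on a bounded interval $[0,T^{*})$. Choose $t_{0}\in[0,T^{*})$ with $T^{*}-t_{0}\leq\tau$. Proposition \ref{apriori} and monotone convergence give $w\in\cV([t_{0},T^{*}])$. Then $w=\Phi(w)\in C([t_{0},T^{*}];L^{2}_{\sigma})$, and the solution can be continued from $T^{*}$. This is a contradiction.
\end{proof}

It remains to compare this solution with the notion used in \cite{Y23}. Assume from now on that $\nu_{u}=\nu_{b}=\nu$, and set
\begin{gather*}
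L\triangleq\partial_{t}-\nu\Delta,\qquad N(w)\triangleq q(w+Y,w+Y)+2q(X,w),\\
q_{\prec}(f,g)\triangleq\sum_{i\leq j-2}q(\Delta_{i}f,\Delta_{j}g),\qquad Q^{\lambda}(t)\triangleq2\int_{0}^{t}P_{t-r}\cH_{\lambda}X(r)\,dr.
\end{gather*}
Then $LQ^{\lambda}=2\cH_{\lambda}X$ and $Q^{\lambda}(0)=0$. By \eqref{heat}, $Q^{\lambda}\in C([0,\infty);\cC^{2-\eta})$ for every $\eta>0$. In this notation, \cite[Definition 5.1]{Y23} reads as follows.

\begin{define}\label{HL}
Fix $\kappa\in(0,1)$. A function $v\in C([0,\infty);\mathcal{S}')$ with $v(0)=\vin$ is an \emph{HL weak solution} if $w=v-Y$ has the following two properties for every $T>0$.
\begin{enumerate}
\item For all sufficiently large $\lambda$, the fields $w^{\cH}\triangleq-\PL\dv q_{\prec}(w,Q^{\lambda})$ and $w^{\cL}\triangleq w-w^{\cH}$ satisfy
\[
w^{\cL}\in\cE([0,T]),\qquad w^{\cH}\in L^{\infty}([0,T];L^{2}_{\sigma})\cap L^{2}([0,T];B^{1-2\kappa}_{4,2}).
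\]
\item For every smooth divergence-free pair $\phi$ on $[0,T]\times\mathbb{T}^{2}$,
\[
\langle w(T),\phi(T)\rangle-\langle\vin,\phi(0)\rangle=\int_{0}^{T}\bigl[\langle w,\partial_{t}\phi+\nu\Delta\phi\rangle+\langle N(w),\nabla\phi\rangle\bigr]dt.
\]
\end{enumerate}
\end{define}

\begin{proof}[Proof of Theorem \ref{Theorem B}]
All norms in time are taken over $[0,T]$. By \eqref{P1},
\begin{equation}\label{wH}
\nm{w^{\cH}}_{H^{1/2}}\lesssim\nm{w}_{L^{2}}\nm{Q^{\lambda}}_{\cC^{7/4}},\qquad
\nm{w^{\cH}}_{B^{1-2\kappa}_{4,2}}\lesssim\nm{w}_{L^{4}}\nm{Q^{\lambda}}_{\cC^{2-\kappa}}.
\end{equation}
By \eqref{interp} and \eqref{prod}, $N(w)\in L^{2}_{t}H^{-1/4}_{x}$ whenever $w\in\cV$.

\emph{Uniqueness.} Let $Y+w$ be an HL weak solution. Then $w\in L^{\infty}_{t}L^{2}_{\sigma}$, so $w^{\cH}\in\cV$ by \eqref{wH}. Since $w^{\cL}\in\cE\subset\cV$, we have $w\in\cV$. In Definition \ref{HL} (2), take $\phi(t)=P_{T-t}\psi$ with $\psi$ a divergence-free trigonometric polynomial. As $T$ and $\psi$ are arbitrary, $w$ solves \eqref{w}. It is therefore the solution of Proposition \ref{L2}.

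\emph{Existence.} Let $w$ be the solution of Proposition \ref{L2} with $w_{0}=\vin$, and let $\lambda\geq1$. From \eqref{w} we obtain $Lw=-\PL\dv N(w)\in L^{2}_{t}H^{-5/4}_{x}$ and Definition \ref{HL} (2). The conditions on $w^{\cH}$ follow from \eqref{wH}.

For $w^{\cL}$ we use the Leibniz rule, as in \cite{HR24, Y23}. It applies to each summand of $q_{\prec}(w,Q^{\lambda})$, which is a trigonometric polynomial with absolutely continuous coefficients. Summing gives $Lw^{\cL}=-\PL\dv F$ in the sense of distributions, where
\begin{align*}
F=N(w)-Lq_{\prec}(w,Q^{\lambda})={}&q(w+Y,w+Y)+2q(w,X_{\lambda})+2(q-q_{\prec})(w,\cH_{\lambda}X)\\
&-q_{\prec}(Lw,Q^{\lambda})+2\nu\sum_{k=1}^{2}q_{\prec}(\partial_{k}w,\partial_{k}Q^{\lambda}).
\end{align*}
All five terms lie in $L^{2}_{t}L^{2}_{x}$. For the first two, this holds because $w,Y,X_{\lambda}\in L^{4}_{t}L^{4}_{x}$. For the third, use \eqref{P3} with $(\alpha,\beta)=(\frac12,-\frac18)$. For the last two, use \eqref{P2} with $(\alpha,\beta)=(-\frac54,\frac74)$ and $(-\frac12,\frac34)$, respectively.

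Finally, $w^{\cL}$ is continuous in $L^{2}$ by \eqref{wH}, and $w^{\cL}(0)=\vin$ because $Q^{\lambda}(0)=0$. Hence $w^{\cL}=P_{t}\vin+\cD F$, which belongs to $\cE$ by Lemma \ref{linear} (1).
\end{proof}

\section{Appendix}
\subsection{Proof of Lemma \ref{noise}}
We have $\hat X(t,0)=0$. For $k\neq0$, the components of $\hat X(\cdot,k)$ are Ornstein-Uhlenbeck processes started at zero, with rate $4\pi^{2}\nu_{u}\lvert k\rvert^{2}$ or $4\pi^{2}\nu_{b}\lvert k\rvert^{2}$. Thus
\begin{equation}\label{OU}
\mathbb{E}\lvert\hat X(t,k)\rvert^{2}\lesssim\lvert k\rvert^{-2},\qquad
\mathbb{E}\lvert\hat X(t,k)-\hat X(t',k)\rvert^{2}\lesssim\min\{\lvert t-t'\rvert,\lvert k\rvert^{-2}\}.
\end{equation}
In particular, $\sigma_{\lambda}(t)\lesssim\sum_{0<\lvert k\rvert<\lambda}\lvert k\rvert^{-2}\lesssim\ln\lambda$ for $\lambda\geq2$.

Fix $\eta\in(0,\frac12)$ and $p>8/\eta$, and write $\langle k\rangle\triangleq1+\lvert k\rvert$. Let $f,g$ be real, centered, jointly Gaussian trigonometric polynomials whose joint law is translation invariant. Put
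\[
[f]^{2}\triangleq\sup_{k}\langle k\rangle^{2-\eta}\,\mathbb{E}\lvert\hat f(k)\rvert^{2}.
\]
The Fourier coefficients of $G=fg-\mathbb{E}[fg]$ are uncorrelated, by translation invariance. Wick's formula and the Cauchy-Schwarz inequality give
\[
\mathbb{E}\lvert\hat G(k)\rvert^{2}\leq2[f]^{2}[g]^{2}\sum_{l\in\mathbb{Z}^{2}}\langle l\rangle^{-2+\eta}\langle k-l\rangle^{-2+\eta}\lesssim[f]^{2}[g]^{2}\langle k\rangle^{-2+2\eta}.
\]
Hence $\mathbb{E}\lvert\Delta_{j}G(x)\rvert^{2}\lesssim2^{2\eta j}[f]^{2}[g]^{2}$. On a fixed Wiener chaos the $L^{p}(\Omega)$ and $L^{2}(\Omega)$ norms are equivalent \cite[Theorem 3.50]{J97}. Together with Bernstein's inequality, this yields
\begin{equation}\label{chaos}
\mathbb{E}\nm{G}_{\cC^{-2\eta}}^{p}\lesssim\sum_{j\geq-1}2^{(2-2\eta p)j}\,\mathbb{E}\nm{\Delta_{j}G}_{L^{p}}^{p}\lesssim[f]^{p}[g]^{p}.
\end{equation}
The same argument gives $\mathbb{E}\nm{f}_{\cC^{-2\eta}}^{p}\lesssim[f]^{p}$.

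The field $d_{\lambda}\triangleq X_{2\lambda}-X_{\lambda}$ contains only frequencies $\lvert k\rvert\geq\lambda/2$. The minimum in \eqref{OU} is at most $\lvert t-t'\rvert^{\eta/4}\lvert k\rvert^{-2+\eta/2}$. So, componentwise,
\begin{align*}
[X_{\lambda}(t)]&\lesssim1,&[X_{\lambda}(t)-X_{\lambda}(t')]&\lesssim\lvert t-t'\rvert^{\frac\eta8},\\
[d_{\lambda}(t)]&\lesssim\lambda^{-\frac\eta4},&[d_{\lambda}(t)-d_{\lambda}(t')]&\lesssim\lambda^{-\frac\eta4}\lvert t-t'\rvert^{\frac\eta8}.
\end{align*}
Let $G_{\lambda}$ denote either $d_{\lambda}$ or $W_{2\lambda}-W_{\lambda}$. The latter equals $d_{\lambda}\otimes X_{2\lambda}+X_{\lambda}\otimes d_{\lambda}$ minus its expectation. Expanding the time increment of each product and using \eqref{chaos}, we obtain in both cases
\[
\bigl(\mathbb{E}\nm{G_{\lambda}(t)-G_{\lambda}(t')}_{\cC^{-2\eta}}^{p}\bigr)^{\frac1p}\lesssim\lambda^{-\frac\eta4}\lvert t-t'\rvert^{\frac\eta8}.
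\]
Since $G_{\lambda}(0)=0$ and $p\eta/8>1$, Kolmogorov's continuity criterion gives
\[
\mathbb{E}\nm{G_{\lambda}}_{C([0,T];\cC^{-2\eta})}\leq C_{T}\,\lambda^{-\frac\eta4}.
\]
The right side is summable over $\lambda=2^{n}$, so $X_{2^{n}}$ and $W_{2^{n}}$ converge almost surely in $C([0,T];\cC^{-2\eta})$. We let $\mathcal{N}$ be the union of the exceptional sets over all integers $T\geq1$ and $1/\eta\geq3$. \qed

\end{document}
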